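# The exact radius of convergence of the Weyl composition series in infinite dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amour, Jager and Nourrigat proved that the Weyl composition series converges for symbols whose derivatives are controlled by a trace class quadratic form. We compute its radius of convergence for an arbitrary bounded form. If $\lambda_1\ge\lambda_2\ge\cdots$ are the symplectic eigenvalues of the form, the radius is exactly
$$\liminf_{n\to\infty}\frac{(\log n)^2}{\lambda_1+\dots+\lambda_n}.$$
Beyond this radius the Weyl product itself is unbounded. We also characterize the boundedness of each coefficient of the series, and extend the operator composition formula to a range in which the Calderón–Vaillancourt estimate fails.

## 1. Introduction

### Setting and known results

Let $H$ be an infinite-dimensional separable real Hilbert space, $E=H\times H$, and $J(q,p)=(-p,q)$. Let $A\ge0$ be a bounded operator on $E$ and $Q(X)=AX\cdot X$. The Banach space $S(Q)$ consists of the smooth $F:E\to\mathbb C$ such that
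$$|d^mF(X)(U_1,\dots,U_m)|\le C\,Q(U_1)^{1/2}\cdots Q(U_m)^{1/2}\qquad(m\ge0).$$
The best constant is $\|F\|_Q$.

A symbol is *cylindrical* if it depends on finitely many continuous linear forms. For such symbols, the Weyl operator $\mathrm{Op}_h(F)$ on the symmetric Fock space $\mathcal F$ over $H_{\mathbb C}$ and the Weyl product are the usual finite-dimensional ones, and
$$F\#_hG=\sum_{k\ge0}h^kC_k(F,G),\qquad C_k(F,G)=\frac{d^kF\cdot J^{\otimes k}d^kG}{(2i)^k\,k!}.\tag{1}$$
The dot denotes bilinear contraction.

The Weyl composition theorem of Amour, Jager and Nourrigat [1, Theorem 4.1] assumes that **$A$ is trace class**. It states that, for all $F,G\in S(Q)$,
$$\|C_k(F,G)\|_{4Q}\le\frac{(\operatorname{Tr}A)^k}{2^kk!}\|F\|_Q\|G\|_Q,$$
so that (1) converges in $S(4Q)$, and that $\mathrm{Op}_h(F)\mathrm{Op}_h(G)=\mathrm{Op}_h(F\#_hG)$. Earlier, Amour, Lascar and Nourrigat [2] bounded the operators and the product by Fredholm determinants. These are finite only when the symplectic eigenvalues are summable.

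To my knowledge these are the best results for $S(Q)$. Dito [5] and Schötz–Waldmann [7] construct formal and convergent star products, respectively, but assume Hilbert–Schmidt conditions on the derivatives. The recent papers [3] and [6] concern finite-dimensional calculi and nuclear spaces.

### New results

Put $B=A^{1/2}$ and $K=BJB$. For a bounded operator $L$, let
$$s_n(L)=\sup_{\dim V=n}\ \min_{x\in V,\,|x|=1}|Lx|,\qquad\sigma_n(L)=s_1(L)+\dots+s_n(L).$$
Fix increasing finite-dimensional subspaces $H_m\subset H$ with dense union, and let $\pi_m$ be the orthogonal projection onto $E_m=H_m^2$. Then $s_n(\pi_mK\pi_m)\uparrow s_n(K)$. Since $K$ is skew-adjoint, $s_{2n-1}(K)=s_{2n}(K)=:\lambda_n$. These are the symplectic eigenvalues of $Q$. Set
$$\Lambda=\limsup_{n\to\infty}\frac{\lambda_1+\dots+\lambda_n}{(\log n)^2}=\limsup_{n\to\infty}\frac{\sigma_n(K)}{2(\log n)^2}\in[0,\infty].$$
Let $\gamma_k$ be the supremum of $\|C_k(F,G)\|_\infty$ over cylindrical $F,G$ in the unit ball of $S(Q)$. For $0<r<R$, write
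$$\kappa=\frac{R^3}{2(R^2-r^2)},\qquad M(L)=e^{\kappa\sigma_1(L)}\sum_{n\ge1}\frac{\sigma_n(L)}{n^2}\,e^{\sqrt{R\sigma_n(L)/2}}.$$
For general symbols, $C_k$ is defined in Section 3 by finite-rank approximation. The definition agrees with that of [1] when $A$ is trace class.

**Theorem 1.** *For every bounded $A\ge0$, we have $\limsup_k\gamma_k^{1/k}=\Lambda$. More precisely:*

*(a) If $0<r<R<1/\Lambda$, then $M(K)<\infty$, and for all $F,G\in S(Q)$ and $k\ge1$,*
$$\|C_k(F,G)\|_{4Q}\le M(K)\,r^{1-k}\|F\|_Q\|G\|_Q.$$
*Thus (1) converges absolutely in $S(4Q)$ whenever $h\Lambda<1$. For $0<h<r$, the remainder after the term of order $N$ has norm at most $M(K)h^{N+1}r^{-N}(1-h/r)^{-1}\|F\|_Q\|G\|_Q$.*

*(b) If $h\Lambda>1$, then $|(F\#_hG)(0)|$ is unbounded as $F,G$ range over the cylindrical symbols in the unit ball of $S(Q)$. If moreover all $\gamma_k$ are finite, there are $F,G\in S(Q)$ for which (1) diverges at $X=0$.*

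So the series converges for every $h$ and all symbols **if and only if $\lambda_1+\dots+\lambda_n=o((\log n)^2)$**. This includes $\lambda_n=1/n$. If $\lambda_n\sim c(\log n)/n$, the radius is $2/c$. We do not decide the boundary case $h\Lambda=1$.

The method also gives, when $K$ is trace class,
$$\|F\#_hG\|_{4Q}\le2\exp\Big(\sqrt{2h\operatorname{Tr}|K|}+\tfrac83h\|K\|\Big)\|F\|_Q\|G\|_Q.\tag{2}$$
The corresponding exponent in [1] is $h\operatorname{Tr}A/2$, which is linear in the trace.

**Theorem 2.** *For $k\ge2$, $\gamma_k<\infty$ if and only if $\sum_nn^{k-2}\lambda_n^k<\infty$. In that case $C_k$ is defined and bounded from $S(Q)\times S(Q)$ to $S(4Q)$.*

We now turn to operators. Let $\Psi_X$, $X\in E$, be the coherent states of [1], let $\mathcal D$ be their span, and let $\Omega=\Psi_0$. The Wick symbol of $\mathrm{Op}_h(F\circ\pi_m)$ is
$$w_m(X)=\mathbb E\,F(\pi_mX+Y_m),$$
where $Y_m$ is the centered Gaussian vector in $E_m$ with covariance $h/2$. Call $F$ *admissible* if $w_m$ converges pointwise.

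Every symbol with a stochastic extension for the variance $h/2$ is admissible, by the Cameron–Martin formula. The limit is then the Wick symbol $H_{h/2}F$ used in [1, 2]. Also, by Arzelà–Ascoli, any countable family in $S(Q)$ becomes admissible after passing to a subsequence of $(H_m)$.

For admissible $F$, we shall see that
$$\mathfrak q_F(\varphi,\psi)=\lim_m\langle\mathrm{Op}_h(F\circ\pi_m)\varphi,\psi\rangle$$
exists for $\varphi,\psi\in\mathcal D$. Put $\Lambda_A=\limsup_n\sigma_n(A)/(2\log^2n)$. Then $\Lambda\le\Lambda_A$ by Horn's singular value inequality, with equality if $A$ commutes with $J$.

**Theorem 3.** *Let $h\Lambda_A<1$ and let $F,G\in S(Q)$ be admissible. Then $\mathrm{Op}_h(F)\varphi:=\lim_m\mathrm{Op}_h(F\circ\pi_m)\varphi$ exists in norm for $\varphi\in\mathcal D$. The symbol $F\#_hG$ is admissible, and*
$$\mathfrak q_{F\#_hG}(\varphi,\psi)=\langle\mathrm{Op}_h(G)\varphi,\mathrm{Op}_h(\bar F)\psi\rangle\qquad(\varphi,\psi\in\mathcal D).$$

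If $\Lambda_A=0$, this reads $\mathrm{Op}_h(F\#_hG)=\mathrm{Op}_h(\bar F)^*\mathrm{Op}_h(G)$ on $\mathcal D$ for every $h$, where $\mathrm{Op}_h(\bar F)^*$ extends $\mathrm{Op}_h(F)$. For trace class $A$ it is the identity of [1]. The next result explains why we work on a dense domain.

**Theorem 4.** *If $\sup_nn\lambda_n=\infty$, then for every $h>0$ the norm $\|\mathrm{Op}_h(F)\|$ is unbounded over the cylindrical symbols in the unit ball of $S(Q)$.*

For example, if $\lambda_n\sim\sqrt{\log n}/n$, the composition series converges for every $h$, although no Calderón–Vaillancourt estimate holds.

Finally, Section 7 gives an elementary argument that removes the decay hypothesis from the anti-Wick theorem [1, Theorem 1.3].

Two ideas are borrowed from the theory of monomial convergence, where logarithmic thresholds also occur [4, 8]: splitting off the largest index, and testing with random polynomials. The exact constant comes from Lemma 5 and matching Bessel function examples.

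## 2. Estimates for derivatives

On any real Hilbert space, let $\mathcal B$ be the class $S(Q)$ for $Q=|\cdot|^2$. By Taylor's formula, $f\in\mathcal B$ has an entire extension with $|f(x+iy)|\le\|f\|_{\mathcal B}e^{|y|}$. For $\mathbf j=(j_1,\dots,j_k)$, write $s_{\mathbf j}=s_{j_1}\cdots s_{j_k}$ and $\partial_{\mathbf j}=\partial_{j_1}\cdots\partial_{j_k}$. Let $[n]=\{1,\dots,n\}$.

**Lemma 5.** *Let $\phi$ be an entire function on $\mathbb C^n$ with values in a Hilbert space, such that $\|\phi(x+iy)\|\le e^{|y|}$. Let $s_1\ge\dots\ge s_n\ge0$ have sum $\sigma$. For $k\ge0$ and $0<r<R$,*
$$\frac1{2^kk!}\sum_{\mathbf j\in[n]^k}s_{\mathbf j}\|\partial_{\mathbf j}\phi(0)\|^2\le r^{-k}\exp\big(\sqrt{R\sigma/2}+\kappa s_1\big).$$

*Proof.* Let $\xi$ be a standard Gaussian vector in $\mathbb R^n$, let $D=\operatorname{diag}(\sqrt{s_j})$, and let $\mathsf H_\alpha$ be the orthonormal Hermite polynomials. Define the entire function
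$$u(\zeta)=\big(\mathbb E[\phi(\zeta D\xi)\mathsf H_\alpha(\xi)]\big)_{|\alpha|=k}.$$
Gaussian integration by parts gives
$$u_\alpha(\zeta)=\zeta^ks^{\alpha/2}(\alpha!)^{-1/2}\,\mathbb E[(\partial^\alpha\phi)(\zeta D\xi)].$$
Hence $u(\zeta)=\zeta^kv(\zeta)$, where $v$ is entire and
$$\|v(0)\|^2=\frac1{k!}\sum_{\mathbf j}s_{\mathbf j}\|\partial_{\mathbf j}\phi(0)\|^2.$$

An $\ell$-Lipschitz function $g$ satisfies $\mathbb Ee^{tg(\xi)}\le e^{t\mathbb Eg(\xi)+t^2\ell^2/2}$ [9, Theorem 5.5]. Apply this to $g(\xi)=|D\xi|$. With Bessel's inequality, it gives
$$\|u(\zeta)\|^2\le\mathbb Ee^{2|\operatorname{Im}\zeta||D\xi|}\le\exp\big(2\sqrt\sigma\,|\operatorname{Im}\zeta|+2s_1|\operatorname{Im}\zeta|^2\big).\tag{3}$$

Put $\rho=\sqrt{R/8}$, $\theta=\sqrt{r/R}$, and $\zeta(w)=2\rho w/(1+w^2)$ for $|w|<1$. On the circle $w=\theta e^{it}$,
$$\operatorname{Im}\zeta=\frac{2\rho\theta(1-\theta^2)\sin t}{|1+w^2|^2}=2\rho\sum_{j\ge0}(-1)^j\theta^{2j+1}\sin(2j+1)t.$$
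This has the sign of $\sin t$. The means of $|\operatorname{Im}\zeta|$ and $|\operatorname{Im}\zeta|^2$ over the circle are therefore
$$\frac{4\rho}\pi\arctan\theta\le\rho\qquad\text{and}\qquad\frac{2\rho^2\theta^2}{1-\theta^4}.$$

The function $w^{-k}u(\zeta(w))$ is holomorphic in the unit disc and equals $(2\rho)^kv(0)$ at $0$. The logarithm of its norm is subharmonic. Averaging over $|w|=\theta$ and using (3), we get
$$(2\rho\theta)^{2k}\|v(0)\|^2\le\exp\Big(2\rho\sqrt\sigma+\frac{4\rho^2s_1}{1-\theta^4}\Big).$$
Since $(2\rho\theta)^2=r/2$ and $4\rho^2/(1-\theta^4)=\kappa$, this is the claim. ∎

For scalar functions, one index can be summed using only the bound on the gradient. This is what takes us beyond the trace class.

**Lemma 6.** *Let $\|f\|_{\mathcal B}\le1$, and let $\partial_j$ denote the derivatives along an orthonormal sequence. Let $s_1\ge s_2\ge\dots\ge0$ have partial sums $\sigma_n$. For a point $x$ and $k,m\ge1$, put*
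$$N_{k,m}=\sum_{\max\mathbf j\ge m}s_{\mathbf j}|\partial_{\mathbf j}f(x)|^2,$$
*the sum being over $k$-tuples. Then*
$$N_{k,m}\le2k\sum_{n\ge m}\frac{\sigma_n^k}{n^2},\qquad\frac{N_{k,1}}{2^kk!}\le r^{1-k}e^{\kappa s_1}\sum_{n\ge1}\frac{\sigma_n}{n^2}e^{\sqrt{R\sigma_n/2}}.\tag{4}$$

*Proof.* We have $s_j\le\sigma_j/j\le\sum_{n\ge j}\sigma_n/n^2$. Moving a largest index to the last position gives
$$N_{k,m}\le k\sum_{j\ge m}s_j\sum_{\mathbf i\in[j]^{k-1}}s_{\mathbf i}|\partial_{\mathbf i}\partial_jf(x)|^2\le k\sum_{n\ge m}\frac{\sigma_n}{n^2}\sum_{\mathbf i\in[n]^{k-1}}s_{\mathbf i}\|\partial_{\mathbf i}\nabla f(x)\|^2.$$
The real and imaginary parts of $\partial_{\mathbf i}\nabla f(x)$ have norm at most $1$. So the last inner sum is at most $2\sigma_n^{k-1}$, which proves the first estimate.

Likewise $\|\nabla f(x'+iy)\|\le\sqrt2e^{|y|}$ for all real $x',y$. Apply Lemma 5, with $k-1$ in place of $k$, to $\nabla f(x+\cdot)/\sqrt2$ restricted to the first $n$ directions. It bounds the same inner sum by
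$$2^k(k-1)!\,r^{1-k}\exp\big(\sqrt{R\sigma_n/2}+\kappa s_1\big).$$
This proves the second estimate. ∎

## 3. Upper bounds

Each $F\in S(Q)$ can be written uniquely as $F=f\circ B$, with $f\in\mathcal B$ constant along $\ker B$, and $\|f\|_{\mathcal B}=\|F\|_Q$. Indeed, $F$ and its derivatives descend to Lipschitz functions on $\operatorname{ran}B$. They extend to its closure, and we compose with the orthogonal projection onto that closure. Write likewise $G=g\circ B$.

For a finite-rank operator $L$ with singular value decomposition $L=\sum s_ju_j\otimes v_j$, set
$$c_k^L(F,G)(X)=\frac{d^kf\cdot L^{\otimes k}d^kg}{(2i)^kk!}(BX)=\frac1{(2i)^kk!}\sum_{\mathbf j}s_{\mathbf j}\,d^kf(BX)(u_{\mathbf j})\,d^kg(BX)(v_{\mathbf j}).$$
Each $\sigma_n$ is a norm, so
$$\|L\|_{(k)}=\Big(\sum_n\sigma_n(L)^k/n^2\Big)^{1/k}$$
is a norm on the operators for which it is finite. We claim that, for $k\ge1$,
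$$\|c_k^L(F,G)\|_{4Q}\le\min\Big\{\frac{2k\|L\|_{(k)}^k}{2^kk!},\ M(L)r^{1-k}\Big\}\|F\|_Q\|G\|_Q.\tag{5}$$
For the supremum norm, this follows from Cauchy–Schwarz and (4). By Leibniz' rule, a derivative of order $m$ is a sum of $2^m$ terms of the same form, with derivatives of $F,G$ as arguments. Since $\|\partial_UF\|_Q\le Q(U)^{1/2}\|F\|_Q$, (5) follows.

**Definition of $C_k$.** By (5), $L\mapsto c_k^L(F,G)$ is a bounded homogeneous polynomial for $\|\cdot\|_{(k)}$. By polarization it is Lipschitz on bounded sets.

Suppose that finite-rank operators $L_m$ converge to $K$ in operator norm, and that $\sigma_n(L_m)\le\sigma_n(D)$ for all $m,n$, where $\|D\|_{(k)}<\infty$. Then
$$\sigma_n(L_m-K)\le\min\{n\|L_m-K\|,\,2\sigma_n(D)\},$$
so $\|L_m-K\|_{(k)}\to0$ by dominated convergence. Hence
$$C_k(F,G):=\lim_mc_k^{L_m}(F,G)\tag{6}$$
exists in $S(4Q)$ and does not depend on the sequence. We use two such sequences.

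* If $\|K\|_{(k)}<\infty$, then $K$ is compact and we can take $L_m=\pi_mK\pi_m$, $D=K$. Thus $C_k$ is defined and satisfies (5) with $L=K$. For cylindrical symbols it agrees with (1), by the chain rule.
* If $\|A\|_{(k)}<\infty$, we can also take $L_m=K_m:=B\pi_mJ\pi_mB$ and $D=A$. Here $B$ is compact, and Horn's inequality $\sigma_n(LL')\le\sum_{j\le n}s_j(L)s_j(L')$ gives $\sigma_n(K_m)\le\sigma_n(A)$. The $c_k^{K_m}$ are partial sums of the coordinate series used in [1], so the definitions agree for trace class $A$.

**Proof of Theorem 1(a).** Choose $\Lambda'>\Lambda$ with $R\Lambda'<1$. For large $n$ we have $\sigma_n(K)\le2\Lambda'\log^2n$. So every $\|K\|_{(k)}$ is finite. The terms of the series defining $M(K)$ are $O(n^{\sqrt{R\Lambda'}-2}\log^2n)$, so $M(K)<\infty$. Now apply (5) and sum a geometric series. ∎

**Proof of (2).** Use Lemma 5 directly in place of Lemma 6. For $F,G$ in the unit ball, this gives
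$$\|C_k(F,G)\|_{4Q}\le r^{-k}\exp\big(\sqrt{R\operatorname{Tr}|K|/2}+\kappa\|K\|\big).$$
Take $r=2h$ and $R=4h$, multiply by $h^k$, and sum. ∎

**Sufficiency in Theorem 2.** Write $s_j=s_j(K)$. For $k\ge2$, Hölder's inequality gives
$$\sigma_n(K)^k\le\Big(\sum_{j\le n}j^{-1+\frac1{2(k-1)}}\Big)^{k-1}\sum_{j\le n}j^{k-3/2}s_j^k\le C(k)\,n^{1/2}\sum_{j\le n}j^{k-3/2}s_j^k.$$
Dividing by $n^2$ and summing, we get $\|K\|_{(k)}^k\le C'(k)\sum_jj^{k-2}s_j^k<\infty$. Apply (5). ∎

## 4. Lower bounds

### Test functions

For weights $t_1,\dots,t_d\ge0$ and a polynomial $P=\sum P_\alpha x^\alpha$, put
$$\|P\|_t^2=\sum_\alpha t^\alpha\alpha!\,|P_\alpha|^2.$$
If $P$ is homogeneous of degree $l$, with symmetric coefficient tensor $\check P$, this equals $l!\sum_{\mathbf j}t_{\mathbf j}|\check P_{\mathbf j}|^2$. Symmetrization is a contraction, so
$$\big\||x|^2P\big\|_t^2\le(l+1)(l+2)\Big(\sum_jt_j^2\Big)\|P\|_t^2.\tag{7}$$

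The following is a standard Kahane–Salem–Zygmund construction.

**Lemma 7.** *For $d,k\ge1$ there is a homogeneous polynomial $P$ of degree $k$, with real coefficients, such that $|P(z)|\le|z|^k$ on $\mathbb C^d$ and, for all weights,*
$$\|P\|_t^2\ge\frac{(t_1+\dots+t_d)^k}{200\,k^2d}.$$

*Proof.* Take independent random signs and put $P_0=\sum_{|\alpha|=k}\pm\sqrt{k!/\alpha!}\,z^\alpha$. For every choice of signs,
$$\|P_0\|_t^2=k!\sum_{|\alpha|=k}t^\alpha\ge\Big(\sum_jt_j\Big)^k.$$
The tensor $\check P_0$ is a signed sum of orthonormal tensors. For unit vectors $z_1,\dots,z_k\in\mathbb C^d$, Hoeffding's inequality therefore gives
$$\mathbb P\big(|\check P_0(z_1,\dots,z_k)|>a\big)\le4e^{-a^2/4}.$$
The unit sphere has a $1/(2k)$-net with at most $(1+4k)^{2d}\le e^{8kd}$ points. For $a=7k\sqrt d$ we have $4e^{8k^2d-a^2/4}<1$. So some choice of signs makes $|\check P_0|\le a$ on all $k$-tuples from the net. The multilinear norm then satisfies $\|\check P_0\|\le a+\frac12\|\check P_0\|$. Take $P=P_0/(2a)$. ∎

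Let $\mathsf J_k$ be the Bessel function and put
$$\Phi_k(u)=\sum_{j\ge0}\frac{(-1)^ju^j}{2^{k+2j}j!\,(k+j)!},\qquad\text{so that}\qquad\rho^k\Phi_k(\rho^2)=\mathsf J_k(\rho).$$
Recall that $|\mathsf J_k(\rho)|\le\min\{1,(\rho/2)^k/k!\}$ for $\rho\ge0$.

Bernstein's inequality states that $\sup_{\mathbb R}|g'|\le\sup_{\mathbb R}|g|$ for entire $g$ of exponential type at most $1$. Apply it repeatedly along real lines. It shows that if $f$ is entire on $\mathbb C^d$, bounded on $\mathbb R^d$, and $|f(z)|\le C(1+|z|)^Ne^{|z|}$, then
$$\|f\|_{\mathcal B}=\sup_{\mathbb R^d}|f|.\tag{8}$$
Since $|\Phi_k(z\cdot z)|\le e^{|z|}$, every homogeneous $P$ of degree $k$ with $|P(x)|\le|x|^k$ yields a function
$$f(x)=P(x)\Phi_k(|x|^2)\quad\text{with}\quad\|f\|_{\mathcal B}\le1.\tag{9}$$

### Transfer to $E$

Suppose $0\le\mu_j\le\eta\lambda_j$ for $j\le n$, where $\eta<1$. For large $m$ we have $s_{2j}(\pi_mK\pi_m)\ge\mu_j$ for all $j\le n$. Put this finite-rank skew operator in normal form, keep its first $n$ planes, and rescale them. We obtain a contraction $W:E\to\mathbb R^{2n}$ with
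$$WKW^*=\bigoplus_{j\le n}\mu_j\begin{pmatrix}0&-1\\1&0\end{pmatrix}.\tag{10}$$
Let $J_0$ be the same block matrix with every $\mu_j$ replaced by $1$.

For real-valued $f$ on $\mathbb R^{2n}$ with $\|f\|_{\mathcal B}\le1$, the symbols $F=f\circ WB$ and $G=f\circ J_0WB$ are cylindrical and lie in the unit ball of $S(Q)$. Let $f_l$ be the Taylor component of $f$ of degree $l$. Since $WKW^*J_0^*$ is diagonal, the chain rule gives
$$h^lC_l(F,G)(0)=(-i)^l\|f_l\|_t^2,\qquad t_{2j-1}=t_{2j}=h\mu_j/2.\tag{11}$$

### Proof of Theorem 1(b)

Choose $\eta<1<b$ with $\eta h\Lambda>b^2$. For $\delta>0$ put $\mu_j=\min(\eta\lambda_j,\delta)$. Let $n=n(\delta)\ge2$ be the least integer such that
$$T:=h\sum_{j\le n}\mu_j\ge b^2\log^2n.$$
It exists, because either $\mu_j=\eta\lambda_j$ for all large $j$, or $\inf_j\mu_j>0$. Since $hn\delta\ge b^2\log^22$, both $n$ and $T$ tend to infinity as $\delta\to0$.

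By minimality and monotonicity, $hj\mu_{j+1}\le b^2\log^2j$ for $2\le j<n$. Thus
$$\sum_{j\le n}\mu_j^2\le2\delta^2+\sum_{j\ge2}\min\Big(\delta,\frac{b^2\log^2j}{hj}\Big)^2\longrightarrow0\qquad(\delta\to0).$$
For small $\delta$, the weights in (11) therefore satisfy $\sum t_j=T$ and $\sum t_j^2\le1$.

Take $k=\lfloor\sqrt T/2\rfloor$, take $P$ from Lemma 7 with $d=2n$, and define $f$ by (9). Its lowest component is $f_k=P/(2^kk!)$. Using $T/4\ge k^2$, $k!\le e\sqrt k(k/e)^k$ and $n\le e^{\sqrt T/b}$, we get
$$\|f_k\|_t^2\ge\frac{T^k}{400\,k^2n\,4^k(k!)^2}\ge\frac{e^{\sqrt T-4}}{400\,nk^3}\ge\frac{e^{(1-1/b)\sqrt T-4}}{400\,T^{3/2}}\longrightarrow\infty.\tag{12}$$

The other nonzero components are
$$f_{k+2j}=\frac{(-1)^jk!}{4^jj!\,(k+j)!}|x|^{2j}f_k.$$
By (7),
$$\frac{\|f_{k+2j}\|_t^2}{\|f_k\|_t^2}\le\frac1{16^j(j!)^2}\prod_{i=1}^j\frac{k+j+i}{k+i}\le\frac1{16^j}\binom{2j}j\le4^{-j}.$$
Hence (1) and (11) give $|(F\#_hG)(0)|\ge\frac23\|f_k\|_t^2\to\infty$.

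By (11) and (12), the bilinear forms $h^kC_k(\cdot,\cdot)(0)$ also have norms tending to infinity along a sequence $k\to\infty$. Therefore $\limsup\gamma_k^{1/k}\ge1/h$ whenever $h\Lambda>1$. Together with (a), this proves $\limsup\gamma_k^{1/k}=\Lambda$.

If all $\gamma_k$ are finite, these forms are bounded on $S(Q)\times S(Q)$ by Theorem 2, whose proof is completed next. The uniform boundedness principle, applied in each variable, then gives $F,G$ for which the terms $h^kC_k(F,G)(0)$ are unbounded. ∎

### Necessity in Theorem 2

Fix $k\ge2$ and take $h=2$. For $0\le m\le m_0$ and $2^m\le j<2^{m+1}$, put $\mu_j=\lambda_{2^{m+1}}/2$. The $m$-th block consists of $2^{m+1}$ real variables $x^{(m)}$, of total weight $2^m\lambda_{2^{m+1}}$.

Choose $P^{(m)}$ on this block by Lemma 7, and put $P=\sum_mP^{(m)}$. Since $k\ge2$, we have $|P(x)|\le\sum_m|x^{(m)}|^k\le|x|^k$. The $P^{(m)}$ have no monomial in common, so (9) and (11) give
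$$\gamma_k\ge c(k)\sum_{m\le m_0}2^{m(k-1)}\lambda_{2^{m+1}}^k,\qquad c(k)>0.$$
Let $m_0\to\infty$. Since $(\lambda_n)$ is nonincreasing, $\gamma_k<\infty$ implies $\sum_nn^{k-2}\lambda_n^k<\infty$. ∎

## 5. Proof of Theorem 3

**Step 1: weak convergence.** Put $T_m=\mathrm{Op}_h(F\circ\pi_m)$. Its Wick symbol extends to an entire function with
$$|w_m(Z)|\le\|F\|_Qe^{\|B\||\operatorname{Im}Z|}.\tag{13}$$
For $X=(x,\xi)$ and $Y=(y,\eta)$, let $Z(X,Y)=(q,p)\in E_{\mathbb C}$ be defined by $q+ip=x+i\xi$ and $q-ip=y-i\eta$. Then
$$\frac{\langle T_m\Psi_X,\Psi_Y\rangle}{\langle\Psi_X,\Psi_Y\rangle}=w_m(Z(X,Y)).\tag{14}$$
Indeed, both sides are holomorphic in $x+i\xi$, antiholomorphic in $y+i\eta$, and equal when $X=Y$.

If $F$ is admissible, (13) and Vitali's theorem on complex lines show that $w_m$ converges on $E_{\mathbb C}$. Hence $\mathfrak q_F$ exists.

**Step 2: compactness.** We show that
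$$\mathcal K=\{\mathrm{Op}_h(F\circ\pi_m)\Omega:\ \|F\|_Q\le1,\ m\ge1\}$$
is relatively compact in $\mathcal F$.

Expand (14) in $Y$, with $X=0$. The $k$-particle component of $T_m\Omega$ is
$$(T_m\Omega)_k=\sqrt{h^k/k!}\ \Pi^{\otimes k}d^kw_m(0),\tag{15}$$
where $\Pi:E_{\mathbb C}\to H_{\mathbb C}$ is the contraction $(a,b)\mapsto(a+ib)/\sqrt2$.

Since $\Lambda_A<\infty$, $A$ is compact. Apply Lemma 6 along its eigenvectors, with $s_j=s_j(A)$ and $x=BX$. Then $N_{k,1}$ is the squared Hilbert–Schmidt norm $\|d^kF(X)\|_{\rm HS}^2$. The first estimate in (4) gives uniformly small tails, so the set
$$\{d^kF(0):\|F\|_Q\le1\}$$
is relatively compact for this norm.

This set contains $\mathbb E\,d^kF(Y_m)$, since averages of translates of $F$ stay in the unit ball. Moreover $d^kw_m(0)=\pi_m^{\otimes k}\,\mathbb E\,d^kF(Y_m)$, and $\pi_m^{\otimes k}\to1$ strongly. So for each $k$ the vectors (15) form a relatively compact set.

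It remains to control large $k$ uniformly. Choose $h<2t<r<R<1/\Lambda_A$. Bessel's inequality for the Hermite expansion of $d^j(F|_{E_m})$ gives
$$\sum_{l\ge0}\frac{(h/2)^l}{l!}\|d^{j+l}w_m(0)\|_{\rm HS}^2\le\mathbb E\|d^jF(Y_m)\|_{\rm HS}^2.$$
Multiply by $t^j/j!$, sum over $j$, and use the second estimate in (4):
$$\sum_{k\ge0}\frac{(t+h/2)^k}{k!}\|d^kw_m(0)\|_{\rm HS}^2\le1+M(A)\sum_{j\ge1}(2t)^jr^{1-j}=:C<\infty.$$
Thus $\|(T_m\Omega)_k\|^2\le C\big(h/(t+h/2)\big)^k$. The ratio is less than $1$, so $\mathcal K$ is relatively compact.

**Step 3: norm convergence.** Let $V(X)$ be the unitary Weyl translation with $V(X)\Omega=\Psi_X$. By translation covariance, $T_m\Psi_X\in\|F\|_Q\,V(X)\mathcal K$. The coherent states are total, so by Step 1 this relatively compact sequence has only one limit point. It therefore converges in norm. The same applies to $\bar F$ and $G$.

**Step 4: composition.** By (1) and the chain rule,
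$$(F\circ\pi_m)\#_h(G\circ\pi_m)=(F\#_hG+D_m)\circ\pi_m,\qquad D_m=\sum_{k\ge1}h^k\big(c_k^{K_m}-C_k\big)(F,G).$$
Each term of $D_m$ tends to $0$ in $S(4Q)$, by (6). Since $M(K_m)$ and $M(K)$ are at most $M(A)$, estimate (5) gives a summable majorant. Hence $\|D_m\|_{4Q}\to0$.

By (13) and (14) for the form $4Q$, the matrix elements of $\mathrm{Op}_h(D_m\circ\pi_m)$ on $\mathcal D$ tend to $0$. Therefore
$$\langle\mathrm{Op}_h((F\#_hG)\circ\pi_m)\varphi,\psi\rangle=\langle\mathrm{Op}_h(G\circ\pi_m)\varphi,\mathrm{Op}_h(\bar F\circ\pi_m)\psi\rangle+o(1).$$
Step 3 gives the stated limit. Taking $\varphi=\psi=\Psi_X$ shows that $F\#_hG$ is admissible. ∎

## 6. Proof of Theorem 4

Fix $k\ge1$ and put $\tau=2k^2/3$. For infinitely many $n$ we may take $\mu_1=\dots=\mu_n=\tau/(hn)$ in (10). Put $\hbar=\tau/n$. By the Stone–von Neumann theorem, $\|\mathrm{Op}_h(f\circ WB)\|$ equals the norm of $\mathrm{Op}_\hbar(f)$ on $L^2(\mathbb R^n)$. Also $\|f\circ WB\|_Q\le\|f\|_{\mathcal B}$.

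**The symbol.** On $\mathbb R^{2n}$ put $\zeta=x-i\xi$ and $u=|x|^2+|\xi|^2$. Take $P$ from Lemma 7 with $d=n$. Left Weyl multiplication by $\zeta_j$ is the operator $\zeta_j-\frac\hbar2(\partial_{x_j}-i\partial_{\xi_j})$. Hence
$$f:=P(\zeta)\,\#_\hbar\,\Phi_k(u)=P(\zeta)\,(1-\hbar\partial_u)^k\Phi_k(u).$$
We have $\Phi_k'=-\frac12\Phi_{k+1}$, and $|\rho^k\Phi_{k+j}(\rho^2)|=|\mathsf J_{k+j}(\rho)|\rho^{-j}\le1$. So (8) gives $\|f\|_{\mathcal B}\le(1+\hbar/2)^k$, which tends to $1$ as $n\to\infty$.

With $a^*$ the vector of creation operators,
$$\mathrm{Op}_\hbar(f)=b\,\mathrm{Op}_\hbar(\Phi_k(u)),\qquad b=P(\sqrt{2\hbar}\,a^*).$$
We estimate both factors on the $N$-particle space, where $N=k\lfloor n/(4k)\rfloor$.

**The polynomial factor.** Let $b_\alpha$ be the $\alpha$-th formal derivative of $b$ with respect to $a^*$. Normal ordering gives the Newman–Shapiro identity [10]
$$b^*b=\sum_\alpha\frac{b_\alpha b_\alpha^*}{\alpha!}\ \ge\ bb^*+\|b\Omega\|^2,$$
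where we kept the terms $\alpha=0$ and $|\alpha|=k$. If $\beta_l$ is the norm of $b$ on the $l$-particle space, it follows that $\beta_{l+k}^2\ge\beta_l^2+\|b\Omega\|^2$. Now $\|b\Omega\|^2=\|P\|_t^2$ with all $t_j=2\hbar$. So Lemma 7 gives
$$\beta_N^2\ge\frac n{4k}\|b\Omega\|^2\ge\frac{(2\tau)^k}{800\,k^3}.$$

**The radial factor.** Radial symbols act as scalars on the $N$-particle space. Let $\mathcal W$ be the Wigner function of a unit vector in that space. By Mehler's formula,
$$\int e^{zu}\,\mathcal W=\frac{(1+z\hbar)^N}{(1-z\hbar)^{N+n}}\qquad(|z|<1/\hbar).$$
As $n\to\infty$, this converges to $e^{3\tau z/2}=e^{k^2z}$, uniformly for $|z|\le1$. By Cauchy's formula, the moments $\int u^j\mathcal W$ converge to $k^{2j}$, and they are bounded by $Cj!$ uniformly for large $n$.

The coefficients of $\Phi_k$ are at most $(j!)^{-2}$ in modulus. By dominated convergence, the scalar by which $\mathrm{Op}_\hbar(\Phi_k(u))$ acts tends to $\Phi_k(k^2)=k^{-k}\mathsf J_k(k)$.

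Combining the two estimates,
$$\liminf_n\|\mathrm{Op}_\hbar(f)\|^2\ge\Big(\frac43\Big)^k\frac{\mathsf J_k(k)^2}{800\,k^3}.$$
Since $\mathsf J_k(k)\sim ck^{-1/3}$ with $c>0$ [11, §8.2], the right side tends to infinity with $k$. ∎

## 7. The identification operator for an arbitrary state

Let $I$ be the composition law of [1], defined by $I(P(a^*)\Omega,P'(a^*)\Omega)=P(a^*)P'(a^*)\Omega$. Let $\mathcal T=T_1^{FW}$ be the isometric Segal–Bargmann transform of [1], from $\mathcal F$ into the Gaussian $L^2$ space over $E$.

For $U,\varphi\in\mathcal F$, with particle components $U_j$ and $\varphi_l$, put
$$g_n=\sum_{j+l=n}I(U_j,\varphi_l).$$
Define $\mathcal J_U\varphi=(g_n)$ on the maximal domain, where $\sum\|g_n\|^2<\infty$.

Theorem 1.3 of [1] identifies $\mathcal J_U$ with an anti-Wick operator. It assumes $\sum R^j\|U_j\|^2<\infty$ for every $R>1$, and applies to vectors $\varphi$ satisfying such a condition for some $R>1$. Neither restriction is needed.

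**Proposition 8.** *For every $U\in\mathcal F$, the operator $\mathcal J_U$ is closed. Its domain is exactly $\{\varphi:\mathcal TU\cdot\mathcal T\varphi\in L^2\}$, and there it equals the anti-Wick operator $\varphi\mapsto\mathcal T^*(\mathcal TU\cdot\mathcal T\varphi)$.*

*Proof.* The rotations $q-ip\mapsto e^{i\theta}(q-ip)$ preserve the Gaussian measure and act strongly continuously on $L^1$. Their Fourier projections $P_n$ are contractions on $L^1$ and orthogonal projections on $L^2$. The transform $\mathcal T$ maps the $n$-particle space into the range of $P_n$.

By [1, (1.3)], $\mathcal TU_j\cdot\mathcal T\varphi_l=\mathcal TI(U_j,\varphi_l)$. Truncate $U$ and $\varphi$ and pass to the limit in $L^1$. This gives $P_n(\mathcal TU\cdot\mathcal T\varphi)=\mathcal Tg_n$ for $n\ge0$, and $0$ for $n<0$.

If the product belongs to $L^2$, Bessel's inequality gives $\sum\|g_n\|^2<\infty$. Conversely, if this sum is finite, Fejér's theorem in $L^1$ shows that the product equals $\mathcal T\mathcal J_U\varphi\in L^2$. Finally, each $g_n$ depends continuously on $\varphi$, so $\mathcal J_U$ is closed. ∎

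## References

1. L. Amour, L. Jager, J. Nourrigat, *Composition of states and observables in Fock spaces*, arXiv:1805.00758.
2. L. Amour, R. Lascar, J. Nourrigat, *Weyl calculus in Wiener spaces and in QED*, arXiv:1610.06379.
3. L. Amour, R. Lascar, J. Nourrigat, *Quantization and process*, arXiv:2609.02261.
4. F. Bayart, A. Defant, L. Frerick, M. Maestre, P. Sevilla-Peris, *Multipliers of Dirichlet series and monomial series expansions of holomorphic functions in infinitely many variables*, arXiv:1405.7205.
5. G. Dito, *Deformation quantization on a Hilbert space*, arXiv:math/0406583.
6. M. Heins, *Boundedness in strict deformation quantization*, arXiv:2609.16250.
7. M. Schötz, S. Waldmann, *Convergent star products for projective limits of Hilbert spaces*, arXiv:1703.05577.
8. Z. Wang, *Domains of monomial convergence in Banach sequence spaces*, arXiv:2610.08873.
9. S. Boucheron, G. Lugosi, P. Massart, *Concentration Inequalities*, Oxford University Press, 2013.
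10. D. J. Newman, H. S. Shapiro, *Certain Hilbert spaces of entire functions*, Bull. Amer. Math. Soc. 72 (1966), 971–977.
11. G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.
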